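\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\osc}{\mathbf{Osc}}
\newcommand{\WP}{\mathrm{WP}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[remark]{Example}

\begin{document}
\title{A one-step proof of concentration\\ for product measures with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe, Cattiaux and Roberto showed that a weak Poincar\'e inequality for a
probability measure yields deviation bounds for Lipschitz functions of $n$
independent samples. We prove their theorem, with better constants and without
iteration, by applying the inequality once, to a truncated hyperbolic sine.
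\end{abstract}

\section{Introduction}

Under a Poincar\'e inequality for a probability measure $\mu$, Lipschitz
functions have exponential tails \cite{GM}, and the bound is the same for all
the products $\mu^n$. Talagrand \cite{Ta} showed that no such uniformity in $n$
is possible when $\mu$ has heavy tails. Barthe, Cattiaux and Roberto \cite{BCR}
found what remains true in that case. They start from the weak Poincar\'e
inequality of R\"ockner and Wang \cite{RW},
\begin{equation}\label{eq:wp}
 \var_\mu(f)\le\beta(s)\int|\nabla f|^2d\mu+s\,\osc(f)^2,\qquad 0<s\le 1/4 .
\end{equation}
Their main result is Theorem~8 of \cite{BCR}, which their Theorem~5 extends to
products (we use the numbering of the arXiv version). It asserts in particular
that an $L$-Lipschitz function $F$ with median $m$ satisfies
\begin{equation}\label{eq:dev}
 \mu^n(F-m>k)\le 2s+\frac{\sqrt e}{2}
 \exp\Big(\frac{-k}{4L\sqrt{\beta(s/n)}}\Big).
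\end{equation}

The proof in \cite{BCR} adapts a method of Aida, Masuda and Shigekawa
\cite{AMS}. A cut-off function gives a recursion between the tails at two
consecutive levels. The recursion is iterated and its errors are summed. The
outcome has the wrong homogeneity, so it is applied again to a multiple of $F$,
the level is rounded to an integer, and the multiple is optimised. A related
cut-off argument of Wang and Zhang is discussed in \cite[Section~5]{BCR}. Later
work on heavy tails relies on weighted inequalities \cite{BL09}, on
isoperimetry and mass transportation \cite{CGGR}, on comparison with the
Gaussian measure \cite{Fr}, or on quantile estimates \cite{Fe}, under
hypotheses other than \eqref{eq:wp}. The general theorem is still quoted with
its original constants in \cite{CCG}.

\medskip
We show that a single application of the weak Poincar\'e inequality gives
\begin{equation}\label{eq:new}
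 \mu^n(F-m>k)\le 2s+\frac{\frac12-2s}
 {\cosh^2\big(k/(L\sqrt{2\beta(s/n)})\big)} .
\end{equation}
The test function is the hyperbolic sine of a truncation of $F$. Because
$\cosh^2=1+\sinh^2$, the only unknown integral appears on both sides of the
inequality and cancels. There is no recursion to solve and no parameter to
optimise. The bound \eqref{eq:new} implies \eqref{eq:dev}, and its exponential
rate is $\sqrt2$ instead of $1/4$.

Testing a spectral inequality on exponentials of truncated Lipschitz functions
is an old idea, see \cite{Ag,BL97}. A hyperbolic cosine also occurs in the bound
of Friedman and Tillich \cite{FT} relating the spectral gap to the distance
between two sets, which they derive from results on graphs. We have not found
the cancellation used here in earlier work.

Section~2 gives an elementary condition for \eqref{eq:wp} on the line. It is
needed only for the applications, where it replaces the capacity criteria of
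\cite{BCR}. Section~3 recalls the passage to products. Section~4 contains the
main argument and recovers all three assertions of \cite[Theorem~8]{BCR}.
Section~5 treats the concave potentials of \cite{BCR}, without their assumptions
on the second derivative. The characterisations of \eqref{eq:wp} and the
isoperimetric results of that paper are neither used nor reproved.

\medskip
As in \cite{BCR}, $\mu$ is a probability measure with a density on a Riemannian
manifold $M$, and $M^n$ carries the product Riemannian metric. By Rademacher's
theorem, locally Lipschitz functions have a gradient almost everywhere. We write
$\osc(f)=\sup f-\inf f$. Given $b>0$ and $s\ge0$, we say that $\mu$ satisfies
$\WP(b,s)$ if
$$ \var_\mu(f)\le b\int|\nabla f|^2d\mu+s\,\osc(f)^2 $$
for all bounded locally Lipschitz $f$. Thus \eqref{eq:wp} means that
$\WP(\beta(s),s)$ holds for each $s\in(0,1/4]$. We take $\beta$ and the
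Lipschitz constants to be positive. This is no restriction, since one may add
$\varepsilon$ to them and let it tend to $0$.

\section{A criterion on the real line}

The next statement combines the classical integration by parts behind Hardy's
inequality with the localisation used in \cite{RW}.

\begin{proposition}\label{prop:line}
Let $\mu$ be a probability measure on $\R$ with an even density $\rho$, and let
$K,R>0$. If $\mu([x,\infty))\le K\rho(x)$ for $0<x\le R$, then $\mu$ satisfies
$\WP\big(4K^2,\mu(|x|>R)\big)$.
\end{proposition}

\begin{proof}
Let $g=f-f(0)$. Writing $g(x)^2=\int_0^x2gg'$ and using Fubini's theorem,
$$ \int_0^Rg^2d\mu=\int_0^R2g(x)g'(x)\,\mu([x,R])\,dx
   \le 2K\int_0^R|gg'|\,d\mu .$$
The Cauchy--Schwarz inequality gives
$\int_0^Rg^2d\mu\le4K^2\int_0^R(f')^2d\mu$, and the same holds on $[-R,0]$.
Outside $[-R,R]$ we use $|g|\le\osc(f)$. Since $\var_\mu(f)\le\int g^2d\mu$, the
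claim follows.
\end{proof}

\begin{example}\label{ex:power}
Let $dm_\alpha(x)=\frac\alpha2(1+|x|)^{-1-\alpha}dx$, with $\alpha>0$. We may
take $K=(1+R)/\alpha$, and $m_\alpha(|x|>R)=(1+R)^{-\alpha}$. Hence
\eqref{eq:wp} holds with $\beta(s)=4\alpha^{-2}s^{-2/\alpha}$.
\end{example}

\section{Tensorisation}

This step is Theorem~5 of \cite{BCR}. Its proof is the usual subadditivity of
the variance, which we include for completeness.

\begin{proposition}\label{prop:tens}
If $\mu$ satisfies $\WP(b,s)$, then $\mu^n$ satisfies $\WP(b,ns)$.
\end{proposition}

\begin{proof}
Let $\nu=\mu^{n-1}$, and assume the claim for $\nu$. By Jensen's inequality,
\begin{align*}
 \var_{\mu\otimes\nu}(f)
 &=\int\var_\mu\big(f(\cdot,y)\big)d\nu(y)
   +\var_\nu\Big(\int f(x,\cdot)\,d\mu(x)\Big)\\
 &\le\int\var_\mu\big(f(\cdot,y)\big)d\nu(y)
   +\int\var_\nu\big(f(x,\cdot)\big)d\mu(x).
\end{align*}
Apply $\WP(b,s)$ in the first term and $\WP(b,(n-1)s)$ in the second. Sections
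of $f$ have oscillation at most $\osc(f)$, and
$|\nabla_xf|^2+|\nabla_yf|^2=|\nabla f|^2$ almost everywhere.
\end{proof}

\section{Concentration of measure}

\begin{theorem}\label{th:main}
Assume that $\mu$ satisfies $\WP(b,s)$. Let $F:M\to\R$ be $L$-Lipschitz, and let
$a,q$ be numbers with $\mu(F>a)\le q\le1/2$. Then for all $t>0$,
\begin{equation}\label{eq:main}
 \mu(F\ge a+t)\le 2s+\frac{q-2s}{\cosh^2\big(t/(L\sqrt{2b})\big)} .
\end{equation}
\end{theorem}

\begin{proof}
Set $p=\mu(F\ge a+t)$, $D=\{a<F<a+t\}$, and
$$ f=\sinh\Big(\frac{\min\{(F-a)_+,\,t\}}{L\sqrt{2b}}\Big),\qquad
   S=\sinh\Big(\frac{t}{L\sqrt{2b}}\Big),$$
so that $0\le f\le S$. On the open set $D$, the chain rule and
$\cosh^2=1+\sinh^2$ give $2b|\nabla f|^2\le1+f^2$. At any other point $f$ equals
$0$ or $S$, so its gradient vanishes if it exists. Since $\mu(f\ne0)\le1/2$, the
Cauchy--Schwarz inequality gives $(\int f\,d\mu)^2\le\frac12\int f^2d\mu$, that
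is, $\int f^2d\mu\le2\var_\mu(f)$. Therefore, by $\WP(b,s)$,
$$ pS^2+\int_Df^2d\mu=\int f^2d\mu\le2\var_\mu(f)
   \le\mu(D)+\int_Df^2d\mu+2sS^2 .$$
The integrals over $D$ cancel, and $\mu(D)\le q-p$. Thus
$(p-2s)(1+S^2)\le q-2s$, which is \eqref{eq:main}.
\end{proof}

\begin{remark}
Two properties of $\varphi=\sinh$ are used. The equation
$(\varphi')^2=1+\varphi^2$ produces the cancellation. The condition
$\varphi(0)=0$ lets the variance control the whole second moment, so that the
mean of the test function needs no separate estimate.
\end{remark}

It remains to compare constants. For $n=1$, the following statement contains
the whole of \cite[Theorem~8]{BCR}.

\begin{corollary}\label{cor:bcr}
Assume \eqref{eq:wp}. Let $n\ge1$ and $s\in(0,1/4]$, and let $F:M^n\to\R$ be
$L$-Lipschitz with median $m$ under $\mu^n$. Write $G(k)=\mu^n(F-m>k)$ and
$b=\beta(s/n)$.
\begin{enumerate}
\item[(i)] Inequalities \eqref{eq:new} and \eqref{eq:dev} hold for all $k>0$.
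\item[(ii)] For all $k>0$ one has $\mu^n(|F-m|>k)\le6\,\Theta_n(k/L)$, where
$$\Theta_n(u)=\inf\Big\{\sigma\in(0,1/4]:\
  \exp\Big(\frac{-u}{4\sqrt{\beta(\sigma/n)}}\Big)\le\sigma\Big\},$$
and $\Theta_n(u)\to0$ as $u\to\infty$.
\item[(iii)] For all $k\ge1$,
$$ G(k)\le\frac{s}{1+L^2b}+\Big(1-\frac1{2(1+L^2b)}\Big)G(k-1).$$
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:tens}, $\mu^n$ satisfies $\WP(b,s)$, so
Theorem~\ref{th:main} applies to it.

(i) The choice $a=m$, $q=1/2$, $t=k$ is \eqref{eq:new}. It implies
\eqref{eq:dev}, because $\cosh^2x\ge\sqrt{\cosh x}\ge e^{x/2}/\sqrt e$ and
$2\sqrt2\le4$.

(ii) If $\sigma$ belongs to the set defining $\Theta_n(k/L)$, then
\eqref{eq:dev} for $F$ and $-F$ bounds the probability by
$(4+\sqrt e)\sigma\le6\sigma$. Any fixed $\sigma$ belongs to the set defining
$\Theta_n(u)$ once $u$ is large, whence the limit.

(iii) Take $a=m+k-1$, $q=G(k-1)$ and $t=1$. Rearranging \eqref{eq:main} and
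using $\sinh x\ge x$ for $x\ge0$, we get
$$ G(k)-2s\le\frac{G(k-1)-G(k)}{\sinh^2\big(1/(L\sqrt{2b})\big)}
   \le(1+2L^2b)\big(G(k-1)-G(k)\big).$$
Solving for $G(k)$ gives the claim.
\end{proof}

This completes the proof of the theorem of Barthe, Cattiaux and Roberto. The
recursion (iii), on which their argument rests, is listed only because it is
part of their statement. We now turn to applications.

\begin{example}
A Poincar\'e inequality with constant $C$ is $\WP(C,0)$. It gives
$\mu^n(|F-m|\ge k)\le\cosh^{-2}(k/\sqrt{2C})$ for all $n$, all $k>0$ and all
$1$-Lipschitz $F$.
\end{example}

\begin{example}
Let $F:\R^n\to\R$ be $1$-Lipschitz with median $m$ under $m_\alpha^n$. In
\cite{BCR}, the probability that $|F-m|>tn^{1/\alpha}$ is bounded by
$C(\alpha)(\log t/t)^\alpha$ for large $t$, and it is suggested that optimising
$s$ in the recursion should do better. Letting $s$ depend on the level does
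remove the logarithm.

Let $\beta$ be as in Example~\ref{ex:power}, and suppose that
$m_\alpha^n(F>a)\le q\le1/2$. Apply Theorem~\ref{th:main} with $s=q/8$,
$b=\beta(s/n)$ and increment $2\sqrt b$. Since $\cosh^2\sqrt2\ge3$,
$$ m_\alpha^n\Big(F>a+\frac4\alpha\Big(\frac{8n}q\Big)^{1/\alpha}\Big)
   \le\frac q4+\frac13\cdot\frac{3q}4=\frac q2 .$$
Start from $a=m$ and use this for $q=2^{-1},\dots,2^{-N}$, then do the same for
$-F$. For every integer $N\ge0$ we obtain
$$ m_\alpha^n\big(|F-m|>K_\alpha(2^Nn)^{1/\alpha}\big)\le2^{-N},\qquad
   K_\alpha=\frac{4\cdot8^{1/\alpha}}{\alpha(1-2^{-1/\alpha})} .$$
For $t\ge K_\alpha$, choosing $N$ with $2^N\le(t/K_\alpha)^\alpha<2^{N+1}$
yields
$$ m_\alpha^n\big(|F-m|>tn^{1/\alpha}\big)\le2\,(K_\alpha/t)^\alpha ,$$
and this is trivial for $0<t<K_\alpha$. The order $t^{-\alpha}$ matches the
lower bound in \cite[Section~5]{BCR}. We do not claim it as new: it can also be
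reached through the isoperimetric inequalities of \cite{CGGR}.
\end{example}

\section{Concave potentials}

We finally recover the concentration inequality of \cite[Proposition~10]{BCR}
for the probability measures $d\mu_\Phi(x)=Z^{-1}e^{-\Phi(|x|)}dx$ on $\R$.

\begin{assumption}[H]
The function $\Phi:\R^+\to\R^+$ is concave and increasing, $\Phi(0)=0$, and for
some $\delta>0$ one has $\Phi(2x)\ge(1+\delta)\Phi(x)$ for all large $x$.
\end{assumption}

In \cite{BCR} it is also required that $\Phi$ be $\mathcal C^2$ near infinity
with $|x\Phi''(x)|\le C\Phi'(x)$. We do not need this. Under (H), $\Phi$ tends
to infinity. Fix $x_0>0$ such that the growth condition holds on $[x_0,\infty)$
and $\delta\Phi(x_0)\ge2$, and put $A=e^{2/\delta}$. With $\Phi'$ denoting the
right derivative, concavity gives
\begin{equation}\label{eq:conc}
 \delta\Phi(x)\le\Phi(2x)-\Phi(x)\le x\Phi'(x)\le\Phi(x),\qquad x\ge x_0 .
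\end{equation}
In particular $\delta\le1$ and $\Phi'>0$.

\begin{proposition}\label{prop:phi}
Under {\rm(H)}, for every $r\ge x_0$ the measure $\mu_\Phi$ satisfies
$\WP(b,s)$ with
$$ b=\Big(\frac{4A}{\delta\Phi'(r)}\Big)^2,\qquad s=e^{-\Phi(r)} .$$
\end{proposition}

\begin{proof}
For $y\ge x\ge x_0$, \eqref{eq:conc} gives $\Phi'(y)\ge\delta\Phi(x)/y$.
Integrating in $y$,
\begin{equation}\label{eq:tail}
 e^{\Phi(x)-\Phi(y)}\le(x/y)^{\delta\Phi(x)} .
\end{equation}
Let $R=Ar$ and $\kappa=\delta\Phi(r)\ge2$. From $Z\ge2re^{-\Phi(r)}$ and
\eqref{eq:tail} we get
$$ \mu_\Phi(|x|>R)\le\frac1r\int_{Ar}^\infty\Big(\frac ry\Big)^{\kappa}dy
   =\frac{A^{1-\kappa}}{\kappa-1}\le A^{-\kappa/2}=e^{-\Phi(r)} .$$
The ratio of $\mu_\Phi([x,\infty))$ to the density at $x>0$ is
$\int_0^\infty e^{\Phi(x)-\Phi(x+u)}du$, which is non-decreasing in $x$ by
concavity. By \eqref{eq:tail} and \eqref{eq:conc}, its value at $R$ is at most
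$$ \frac{R}{\delta\Phi(R)-1}\le\frac{2Ar}{\delta\Phi(r)}
   \le\frac{2A}{\delta\Phi'(r)} .$$
Proposition~\ref{prop:line} applies with this last quantity as $K$.
\end{proof}

\begin{proposition}
Assume {\rm(H)} and let $c=\delta/(6A)$. For all $n\ge1$, all $1$-Lipschitz
$F:\R^n\to\R$ with median $m$, and all $k\ge x_0$,
$$ \mu_\Phi^n(|F-m|>k)\le
   6\exp\Big(-ck\,\Phi'\circ\Phi^{-1}\big(\max(\Phi(k),2\log n)\big)\Big).$$
When $\Phi(k)\ge2\log n$, the right-hand side is at most
$6e^{-c\delta\Phi(k)}$.
\end{proposition}

\begin{proof}
Define $r\ge k$ by $\Phi(r)=\max(\Phi(k),2\log n)$, and take $b,s$ from
Proposition~\ref{prop:phi}. Then $\mu_\Phi^n$ satisfies $\WP(b,ns)$. By
\eqref{eq:conc} and $4\sqrt2\le6$,
$$ ns\le e^{-\Phi(r)/2}\le e^{-k\Phi'(r)/2},\qquad
   k/\sqrt{2b}\ge ck\Phi'(r).$$
Apply Theorem~\ref{th:main} to $F$ and $-F$. Since $\cosh^{-2}x\le2e^{-x}$ and
$c\le1/2$,
$$ \mu_\Phi^n(|F-m|>k)\le4ns+\cosh^{-2}\big(k/\sqrt{2b}\big)
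   \le6e^{-ck\Phi'(r)} .$$
The last assertion is the case $r=k$, combined with \eqref{eq:conc}.
\end{proof}

\begin{example}
For $\Phi(x)=x^p$ with $p\in(0,1)$, one has
$\Phi'\circ\Phi^{-1}(u)=pu^{1-1/p}$. Hence, for some $c_p>0$ and all $k\ge x_0$,
$$ \mu_\Phi^n(|F-m|>k)\le
   6\exp\Big(\frac{-c_pk}{\max(k^p,\log n)^{1/p-1}}\Big).$$
If $c_p$ is decreased so that $c_px_0^p\le\log6$, the right-hand side is at
least $1$ for $0<k<x_0$. The bound then holds for every $k>0$, and contains the
estimate given for these laws in \cite[Section~5]{BCR}.
\end{example}

\end{document}
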